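\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\rbar}{\overline{r}}
\newcommand{\Qpbar}{\overline{\Q}_p}
\newcommand{\om}{\widetilde{\omega}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\St}{St}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
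\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Serre weights and formal groups]{Serre weights and formal groups: the totally ramified case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a totally real field in which $p$ is totally ramified. Up to a few explicit exceptions, Gee and Savitt determined the weights of a modular mod $p$ Galois representation over $F$ that is semisimple at the prime above $p$. We give a short proof of their theorem. The calculations with Breuil modules and strongly divisible modules are replaced by a bound for the valuation of a torsion point and by one explicit formal group law.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $p$ be an odd prime, $F$ a totally real field, and
$$\rhobar:G_F\to\GL_2(\overline{\F}_p)$$
an irreducible modular representation. Following Serre \cite{Ser87}, one expects to read off the set $W(\rhobar)$ of weights of $\rhobar$ from its behaviour at the primes above $p$. A conjectural answer $W^?(\rhobar)$ was given by Buzzard, Diamond and Jarvis \cite{BDJ} for $p$ unramified in $F$, and by Schein \cite{Sch} for any $F$ when $\rhobar$ is tame above $p$.

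Suppose that $(p)=\p^e$ with $e=[F:\Q]$, and that $\rhobar$ is semisimple at $\p$. Under the usual Taylor--Wiles hypotheses, Gee and Savitt \cite[Cor.~7.3, 7.4]{GS} proved that $W(\rhobar)\subset W^?(\rhobar)$, with equality if $\rhobar$ is irreducible at $\p$ or $e\ge p$. In the other cases they obtained all predicted weights but at most four. Given an ordinary modular lift, they also obtained those of the four that do not have dimension $p$. In this paper we reprove all of this. The last restriction turns out to be unnecessary.

The conjecture has since been proved far more generally \cite{BLGGa, GLS12, GK, New, GLS15}. Those proofs use automorphy lifting theorems for unitary groups, together with either Breuil modules or the structure of Breuil--Kisin modules in higher weight. The tamely potentially Barsotti--Tate representations that appear in \cite{GS} can also be studied through Breuil--Kisin modules with descent data \cite{CEGS}. We do not compute with any of these modules.

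We keep the global strategy of \cite{GS}, which leaves two local problems. The first is to constrain the reduction of a potentially Barsotti--Tate representation of given tame type. It was solved there by classifying Breuil modules of rank one with descent data, and by appealing to Schein's calculations with Raynaud's group schemes. We use the same types, but observe that a crude estimate suffices: a nonzero $p$-torsion point of a formal group has a coordinate of valuation at most $v(p)/(p-1)$. Reading tame characters from such valuations is an idea of Serre \cite[\S1]{Ser72}.

The second and harder problem is to lift an irreducible local representation to one of principal series type. This was done in \cite{GS} by constructing a strongly divisible module and then computing its type and its reduction. We use the Tate module of the two-dimensional formal group whose logarithm satisfies
$$A\lambda(x,y)=\lambda(ay,bx)-\lambda(x^p,y^p),\qquad
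A=\begin{pmatrix}0&a\\ b&0\end{pmatrix},\quad ab=p.$$
This group has an endomorphism $\sqrt p$, whose kernel is given by $x^p=ay$, $y^p=bx$. The descent data, Hodge--Tate weights and reduction can all be seen from these formulae. The group is not new. Up to a sign it is the simplest of Drinfeld's special formal modules (\cite{Dri}, \cite[II.2]{BC}), and equations of this shape for the kernel underlie the work of Teitelbaum \cite{Tei} and Pan \cite{Pan} on the first covering of the $p$-adic half plane. We need none of that theory, and prove integrality directly by the method of Honda \cite{Hon} and Hazewinkel \cite{Haz}.

Three substantial results are quoted, all of which are also used in \cite{GS}. They are local-global compatibility at $p$, Gee's theorem on modular lifts of prescribed type, and Breuil's theorem that crystalline representations with Hodge--Tate weights $0$ and $1$ come from $p$-divisible groups. No result proved in \cite{GS}, in \cite{Sch} or in the later work on the conjecture is assumed.

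Sections \ref{sec:notation} and \ref{sec:tame} fix notation and recall the standard dictionary between weights and types. Section \ref{sec:cycling} contains a direct proof of Buzzard's weight cycling. The two local problems are solved in sections \ref{sec:necessary} and \ref{sec:lifts}, and the main theorems are deduced in section \ref{sec:main}.

\section{Notation and assumptions}\label{sec:notation}

Let $\OO$ be the ring of integers of $\Qpbar$ and $\F$ its residue field. A tilde denotes a Teichm\"uller lift. Throughout, $p$ is odd and $F$ is totally real of degree $e$, with $(p)=\p^e$. Put $K=F_\p$. Fix a uniformiser $\pi_K$ of $K$ and a root $\varpi$ of $X^{p^2-1}-\pi_K$. The fundamental characters $I_K\to\F^\times$ are
$$\omega_2(g)=\overline{g(\varpi)/\varpi},\qquad \omega=\omega_2^{p+1}.$$
The cyclotomic character reduces to $\omega^e$ on $I_K$, and we give it Hodge--Tate weight $1$. In local class field theory, uniformisers correspond to geometric Frobenius elements.

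Fix a continuous irreducible $\rhobar:G_F\to\GL_2(\F)$ and put $\rbar=\rhobar|_{G_K}$. We say that a character of $I_K$ \emph{occurs} in $\rbar$ if it is a Jordan--H\"older factor of $\rbar|_{I_K}$. If $\rbar$ is reducible, these characters are powers of $\omega$. Otherwise they are $\chi$ and $\chi^p$, where $\chi$ is a power of $\omega_2$ but not of $\omega$, and $\chi$ determines $\rbar$ up to unramified twist.

A \emph{weight} is an irreducible $\F$-representation of $\Gamma=\GL_2(\F_p)$, that is, one of
$$\sigma_{m,n}={\det}^m\otimes\Sym^n\F^2,\qquad m\in\Z/(p-1),\quad 0\le n\le p-1.$$
We inflate representations of $\Gamma$ to $\GL_2(\OO_K)$.

Let $D$ be a totally definite quaternion algebra over $F$ whose set $\Sigma$ of ramified finite places does not contain $\p$, and put $D_f=D\otimes_F\A_F^f$. Let $U=\prod U_v\subset D_f^\times$ be compact open, with $U_\p=\GL_2(\OO_K)$ and $U_v$ maximal for $v\in\Sigma$. Given a representation $\sigma$ of $\Gamma$ and a smooth character $\psi$ of $F^\times\backslash(\A_F^f)^\times$, let $S_{\sigma,\psi}(U)$ be the space of functions $f:D^\times\backslash D_f^\times\to\sigma$ with
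$$f(guz)=\psi(z)\,\sigma(u_\p)^{-1}f(g)\qquad (u\in U,\ z\in(\A_F^f)^\times).$$
Here $\psi^{-1}$ is required to agree with $\sigma$ on $U\cap(\A_F^f)^\times$. We always shrink $U$ away from $\Sigma\cup\{\p\}$ so that $U(\A_F^f)^\times\cap g^{-1}D^\times g=F^\times$ for all $g$. Evaluation at double coset representatives then identifies $S_{\sigma,\psi}(U)$ with a finite sum of copies of $\sigma$, so it is exact in $\sigma$. Let $\m$ be the maximal ideal attached to $\rhobar$ in the Hecke algebra at the good places, so that $T_v$ reduces to the trace of arithmetic Frobenius.

\begin{defn}
$W(\rhobar)$ is the set of weights $\sigma$ with $S_{\sigma,\psi}(U)_\m\neq0$ for some $D$, $U$ and $\psi$.
\end{defn}

As in \cite{GS}, we assume throughout that $\rhobar$ is modular in the sense that $W(\rhobar)\ne\emptyset$.

\begin{defn}[Schein]\label{def:pred}
For $\rbar$ semisimple, $W^?(\rhobar)$ is the set of $\sigma_{m,n}$ such that, for some $1\le x\le e$, the representation $\rbar|_{I_K}$ is isomorphic to
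$$\omega^{m+n+x}\oplus\omega^{m+e-x}\qquad\text{or to}\qquad \chi\oplus\chi^p,\quad \chi=\omega_2^{(m+n+x)+p(m+e-x)}.$$
\end{defn}

The second alternative needs a comment when $\rbar$ is reducible. Write $\chi=\omega^m\omega_2^k$, so that
\begin{equation}\label{eq:k}
k=e+n+(p-1)(e-x)\in[e,pe].
\end{equation}
If $\rbar$ is reducible then $k=(p+1)y$ with $0<y<e$, and $2y\equiv n+e\pmod{p-1}$. So the first alternative holds with $x=e-y$. Thus only the first alternative matters for reducible $\rbar$. For irreducible $\rbar$ we use the following form of the definition.

\begin{lem}\label{lem:interval}
Suppose that $\rbar$ is irreducible. Then $\sigma_{m,n}\in W^?(\rhobar)$ if and only if $\omega^m\omega_2^k$ occurs in $\rbar$ for some $k\in[e,pe]$ with $k\equiv n+e\pmod{p-1}$. One can then take $k<pe$.
\end{lem}

\begin{proof}
As $x$ varies, \eqref{eq:k} gives every such $k$, except that one endpoint of the interval is missed when $n$ is $0$ or $p-1$. The endpoints are interchangeable, because $\omega^m\omega_2^{pe}=(\omega^m\omega_2^e)^p$.
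\end{proof}

In particular, in both cases $\sigma_{m,0}\in W^?(\rhobar)$ if and only if $\sigma_{m,p-1}\in W^?(\rhobar)$.

\section{Tame lifts}\label{sec:tame}

Let $r:G_K\to\GL_2(\Qpbar)$ be potentially semistable, with Hodge--Tate weights $\{0,1\}$ at every embedding of $K$. Its \emph{type} is the restriction to $I_K$ of its Weil--Deligne representation, formed covariantly as in \cite[App.~B]{CDT}. We call $r$ \emph{potentially Barsotti--Tate} if the monodromy operator vanishes. We call it \emph{ordinary} if it has a subcharacter with all Hodge--Tate weights equal to $1$.

If the monodromy is nonzero, or if a Frobenius element has a unit eigenvalue on the Weil--Deligne representation, then $r$ is ordinary. Indeed, the slopes of the filtered module of $r$ are then $-1$ and $0$, and the part of slope $-1$ is weakly admissible.

A \emph{tame type} is a sum $\widetilde\theta_1\oplus\widetilde\theta_2$, where $\theta_1,\theta_2$ are powers of $\omega_2$ permuted by $\theta\mapsto\theta^p$. If $r$ lifts $\rbar$ and has this type, then $\det r|_{I_K}$ is $\widetilde\theta_1\widetilde\theta_2$ times the cyclotomic character, so
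\begin{equation}\label{eq:det}
\det\rbar|_{I_K}=\omega^e\theta_1\theta_2.
\end{equation}
We need the types
\begin{align*}
\tau_{m,n}&=\om^{m+n}\oplus\om^m &&(0\le n\le p-1),\\
\tau'_{m,n}&=\om^{m-1}\om_2^{\,n+2}\oplus\om^{m+n}\om_2^{\,p-1-n} &&(0\le n\le p-2).
\end{align*}
Each tame type $\tau$ has an associated irreducible $\Qpbar$-representation $\sigma(\tau)$ of $\Gamma$. The reductions are as follows \cite[Lem.~3.1.1]{CDT}.
\begin{itemize}
\item For $0<n<p-1$, $\sigma(\tau_{m,n})$ is induced from the character $\bigl(\begin{smallmatrix}a&*\\0&d\end{smallmatrix}\bigr)\mapsto\tilde a^{m+n}\tilde d^m$ of the upper triangular subgroup $B$. Its reduction has the two factors $\sigma_{m,n}$ and $\sigma_{m+n,p-1-n}$.
\item $\sigma(\tau_{m,0})=\sigma(\tau_{m,p-1})$ is the character lifting $\sigma_{m,0}$. The twist $\St_m$ of the Steinberg representation by this character reduces to $\sigma_{m,p-1}$.
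\item $\sigma(\tau'_{m,n})$ is cuspidal, and $\sigma_{m,n}$ is a factor of its reduction.
\end{itemize}

For $D$ as above, consider the irreducible $D_f^\times$-subrepresentations $\pi$ of the space of smooth functions $D^\times\backslash D_f^\times\to\Qpbar$. Let $\cA(\rhobar)$ be the set of those, for varying $D$, which are unramified characters at the places of $\Sigma$, have central character of finite order prime to $p$, and have Galois representation $\rho_\pi$ lifting $\rhobar$. Write $r_\pi=\rho_\pi|_{G_K}$.

As $\rhobar$ is irreducible, $\pi_\p$ is infinite-dimensional. Local-global compatibility \cite{Kis08} says that $r_\pi$ is potentially semistable with weights $\{0,1\}$, and that its Weil--Deligne representation is the Langlands parameter of $\pi_\p^\vee\otimes|\det|^{1/2}$. By Henniart's appendix to \cite{BM}, it follows that:
\begin{itemize}
\item $\pi_\p$ contains $\sigma(\tau)^\vee$ if and only if $r_\pi$ is potentially Barsotti--Tate of type $\tau$;
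\item $\pi_\p$ contains $\St_m^\vee$ if and only if $r_\pi$ has type $\tau_{m,0}$, with or without monodromy.
\end{itemize}

\begin{lem}\label{lem:types}\leavevmode
\begin{enumerate}
\item Let $\tau$ be a tame type. Some factor of the reduction of $\sigma(\tau)$ lies in $W(\rhobar)$ if and only if $r_\pi$ is potentially Barsotti--Tate of type $\tau$ for some $\pi\in\cA(\rhobar)$.
\item If $\sigma_{m,0}\in W(\rhobar)$, then $\sigma_{m,p-1}\in W(\rhobar)$.
\item If $\sigma_{m,p-1}\in W(\rhobar)$, then either $\sigma_{m,0}\in W(\rhobar)$, or the characters occurring in $\rbar$ are $\omega^{m+e}$ and $\omega^m$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Lambda$ be a lattice in an irreducible $\Qpbar$-representation $V$ of $\Gamma$. The module $S_{\Lambda,\widetilde\psi}(U)_\m$ is finite free over $\OO$. By exactness, its reduction has a filtration with graded pieces $S_{\sigma,\psi}(U)_\m$, where $\sigma$ runs over the factors of $\Lambda\otimes\F$. Also $S_{V,\widetilde\psi}(U)=\bigoplus_\pi\Hom_U(V^\vee,\pi)$, the sum being over the $\pi$ with central character $\widetilde\psi$. So $W(\rhobar)$ contains a factor of $\Lambda\otimes\F$ exactly when $\pi_\p$ contains $V^\vee$ for some $\pi\in\cA(\rhobar)$.

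Taking $V=\sigma(\tau)$ gives (1). Comparing $V=\sigma(\tau_{m,0})$ with $V=\St_m$ gives (2) and (3), since $r_\pi$ is ordinary when its monodromy is nonzero.
\end{proof}

\section{Weight cycling}\label{sec:cycling}

The next result goes back to Buzzard; see \cite[\S5]{Tay} and \cite[\S4]{GS}. We prove it by reducing two eigenforms modulo $p$, which avoids the duality pairing used there.

\begin{prop}\label{prop:cycling}
Let $\pi\in\cA(\rhobar)$. If $r_\pi$ is potentially Barsotti--Tate of type $\tau_{m,n}$ and is not ordinary, then $\sigma_{m,n}\in W(\rhobar)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:types}(1) and (2) we may assume that $0<n<p-1$. Then $\pi_\p$ is the normalised induction of two tame characters $\mu_1,\mu_2$ that differ on $\OO_K^\times$. Fix a copy of $\pi_\p$ inside $\pi$. Its invariants under the pro-$p$ Iwahori subgroup have a basis $f_1,f_2$ of eigenvectors for $B$, with distinct characters. Put
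$$w=\begin{pmatrix}0&1\\ \pi_K&0\end{pmatrix},\qquad
t=\sum_{c\in\F_p}\begin{pmatrix}\tilde c&1\\1&0\end{pmatrix},\qquad\text{so that}\qquad
tw=\sum_{c\in\F_p}\begin{pmatrix}\pi_K&\tilde c\\0&1\end{pmatrix}.$$
The element $w$ exchanges the two eigenlines. The operator $tw$ is the usual $U_{\pi_K}$, so with suitable numbering $twf_i=\alpha_if_i$, where $\alpha_i=p^{1/2}\mu_i(\pi_K)$. The $\alpha_i$ are the eigenvalues of an arithmetic Frobenius element on the Weil--Deligne representation of $r_\pi$. Hence neither is a unit.

The function $f_i$ takes finitely many values, so we can scale it to be $\OO$-valued with nonzero reduction $\bar f_i$. Translation does not change the set of values of a function. Thus $wf_1$ and $wf_2$ are unit multiples of $f_2$ and $f_1$, and the $\alpha_i$ lie in $\OO$. As they are not units, we get
$$t\bar f_1=t\bar f_2=0.$$

Let $N_i$ be the $\F[\Gamma]$-module generated by $\bar f_i$. It is a nonzero quotient of $\F[\Gamma]\otimes_{\F[B]}\F\bar f_i$, which has the two factors $\sigma_{m,n}^\vee$ and $\sigma_{m+n,p-1-n}^\vee$. The terms of $t$ lie in distinct cosets of $B$, so $t\otimes\bar f_i\ne0$ and the quotient is proper. Therefore $N_i$ is one of these two factors. An irreducible $\F[\Gamma]$-module has only one $B$-stable line, so $N_1\not\cong N_2$. Hence one of the $N_i$ is $\sigma_{m,n}^\vee$. Its inclusion in the space of $\F$-valued functions is a nonzero element of some $S_{\sigma_{m,n},\psi}(U)$ killed by $\m$.
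\end{proof}

\section{Necessary conditions}\label{sec:necessary}

\subsection{Torsion points with descent data}

Let $L$ be the completion of $K^{\mathrm{ur}}(\varpi)$. Its residue field is $\F$, and $G_L\subset I_K$ is the kernel of $\omega_2$. Normalise the valuation by $v(\varpi)=1$, so that $v(p)=e(p^2-1)$.

Let $E/\Q_p$ be finite, and let $r:G_K\to\GL_2(\OO_E)$ be potentially Barsotti--Tate of tame type $\tau=\widetilde\theta_1\oplus\widetilde\theta_2$. It becomes crystalline over $K(\varpi)$, so by \cite[Thm.~1.4]{Bre}, $r|_{G_L}$ is the Tate module of a $p$-divisible group $\G$ over $\OO_L$. By Tate's full faithfulness theorem \cite{Tat}, the operators $r(g)$ for $g\in I_K$ come from isomorphisms $g^*\G\to\G$. In this way $I_K$ acts on the points of $\G$ and on its special fibre $\G_0$.

The type of $r$ is given by the action of $I_K$ on the covariant Dieudonn\'e module $M$ of $\G_0$ \cite[App.~B.3]{CDT}. More precisely, $M\otimes_{W(\F)}\overline L$ is a sum of Galois conjugates of $\tau$, and these are all isomorphic to $\tau$. Both spaces in the following statement are subquotients of $M/pM$, so:
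\begin{equation}\label{eq:lie}
\text{only $\theta_1$ and $\theta_2$ can appear in $\Lie\G_0$ and in $\G_0[p](\F)\otimes_{\F_p}\F$.}
\end{equation}

\begin{lem}\label{lem:bound}
If $r$ lifts $\rbar$, then $\theta_i\omega_2^k$ occurs in $\rbar$ for some $i$ and some $0\le k\le e(p+1)$.
\end{lem}

\begin{proof}
The reduction of $r$ is realised on the $\m_E$-torsion points of $\G$. The group $G_L$ acts on them unipotently, so its invariants form a nonzero $I_K$-stable subgroup $H\subset\G[p](\OO_L)$. Let $k\ge0$ be the largest integer such that $H$ maps to zero in $\G(\OO_L/\varpi^k)$.

If $k>0$, then $H$ consists of points of the formal group of $\G$, and one of them has $k$ as the least valuation of its coordinates. In any commutative formal group over $\OO_L$,
$$[p](X)=pX+p\cdot(\text{terms of degree}\ge2)+(\text{terms of degree}\ge p).$$
For this to vanish at our point we need $pk\le k+v(p)$, that is, $k\le e(p+1)$.

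Reduction modulo $\varpi^{k+1}$ gives a nonzero equivariant map from $H\otimes_{\F_p}\F$ to
$$\G_0[p](\F)\otimes_{\F_p}\F\quad(k=0),\qquad\text{or}\qquad
\Lie\G_0\otimes_\F(\varpi^k)/(\varpi^{k+1})\quad(k>0).$$
By \eqref{eq:lie}, the target is a sum of characters $\theta_i\omega_2^k$. Each character of the source is $\chi^{p^s}$ for some $s$ and some $\chi$ occurring in $\rbar$, and so itself occurs in $\rbar$.
\end{proof}

\subsection{Elimination of weights}

\begin{prop}\label{prop:elim}
If $\rbar$ is semisimple, then $W(\rhobar)\subset W^?(\rhobar)$.
\end{prop}

\begin{proof}
Let $\sigma_{m,n}\in W(\rhobar)$. By Lemma \ref{lem:types}(3) and the remark after Lemma \ref{lem:interval}, we may assume that $n\le p-2$. By Lemma \ref{lem:types}(1), $\rbar$ then has potentially Barsotti--Tate lifts of both types $\tau_{m,n}$ and $\tau'_{m,n}$. In particular $\det\rbar|_{I_K}=\omega^{2m+n+e}$, by \eqref{eq:det}.

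Suppose that $\rbar$ is reducible, and apply Lemma \ref{lem:bound} to $\tau'_{m,n}$. One of
$$\omega^{m-1}\omega_2^{(n+2)+k},\qquad \omega^{m+n}\omega_2^{(p-1-n)+k}$$
occurs in $\rbar$. The exponent of $\omega_2$ is a multiple of $p+1$ lying in $[1,e(p+1)+p]$, so it equals $(p+1)y$ with $1\le y\le e$. The character is therefore $\omega^{m+e-x}$ with $x=e+1-y$, or $\omega^{m+n+x}$ with $x=y$. The determinant gives the other character, and $\sigma_{m,n}\in W^?(\rhobar)$.

Suppose that $\rbar$ is irreducible, and apply Lemma \ref{lem:bound} to $\tau_{m,n}$. Using the determinant, we get
$$\rbar|_{I_K}\cong\omega^m\omega_2^k\oplus\omega^{m+n}\omega_2^{k'},\qquad k,k'\ge0,\quad k+k'=e(p+1).$$
Irreducibility forces $k,k'>0$. Choose such a pair with $\min(k,k')$ as large as possible. If $k<e$, then raising both characters to the $p$th power shows that $(pk,\,e(p+1)-pk)$ is another such pair, and it has a larger minimum. So $k\ge e$, and likewise $k'\ge e$. This says that $k\in[e,pe]$. Finally $\det\rbar|_{I_K}=(\omega^m\omega_2^k)^{p+1}=\omega^{2m+k}$, so $k\equiv n+e\pmod{p-1}$ and Lemma \ref{lem:interval} applies.
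\end{proof}

\section{Local lifts}\label{sec:lifts}

\subsection{The niveau 1 case}

Here, as in \cite{GS}, sums of characters suffice.

\begin{lem}\label{lem:niveau1}
Suppose that $\rbar$ is a sum of two characters, and that $\rbar|_{I_K}\cong\omega^{m+n+x}\oplus\omega^{m+e-x}$ with $1\le x\le e$. Then $\rbar$ has a potentially Barsotti--Tate lift of type $\tau_{m,n}$, which is not ordinary if $x<e$.
\end{lem}

\begin{proof}
Let $\chi:G_K\to\OO_K^\times$ be a Lubin--Tate character. For each embedding $\kappa:K\to\Qpbar$, the character $\kappa\circ\chi$ is crystalline, has Hodge--Tate weight $1$ at $\kappa$ and $0$ elsewhere, and reduces to $\omega$ on $I_K$. Choose a set $J$ of $x$ embeddings, and extend $\om$ to a finite order character of $G_K$. Then take the sum of suitable unramified twists of
$$\om^{m+n}\prod_{\kappa\in J}\kappa\circ\chi\qquad\text{and}\qquad\om^m\prod_{\kappa\notin J}\kappa\circ\chi.$$
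If $x<e$, neither summand has all its weights equal to $1$.
\end{proof}

\subsection{The niveau 2 case: a formal group}

For a column vector $X$ with entries $x,y$, write $X^{[q]}$ for the vector with entries $x^q,y^q$.

\begin{prop}\label{prop:group}
Let $R$ be the ring of integers of a finite extension of $\Q_p$. Let $a,b\in R$ satisfy $ab=p$, and put $A=\bigl(\begin{smallmatrix}0&a\\b&0\end{smallmatrix}\bigr)$. There is a unique series $\lambda(X)=\sum_{i\ge0}C_iX^{[p^i]}$, with $C_0=1$ and $C_i\in M_2(R[1/p])$, such that
\begin{equation}\label{eq:fe}
A\lambda(X)=\lambda(AX)-\lambda(X^{[p]}).
\end{equation}
The formal group law $\Phi(X,Y)=\lambda^{-1}(\lambda(X)+\lambda(Y))$ has coefficients in $R$.
\end{prop}

\begin{proof}
Let $A_i$ be obtained from $A$ by raising its entries to the power $p^i$, and put $C_{-1}=0$. Then \eqref{eq:fe} says that
$$AC_i=C_iA_i-C_{i-1}\qquad(i\ge0).$$
As $A^2=p$ and $A_i^2=p^{p^i}$, the matrices $A$ and $A_i$ have no common eigenvalue for $i\ge1$. So these equations have a unique solution. Multiplying on the left by $A$ and substituting them again gives
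\begin{equation}\label{eq:rec}
(p-p^{p^i})C_i=-C_{i-1}(A_{i-1}+A_i)+C_{i-2}\qquad(i\ge1).
\end{equation}

For integrality we may now treat $a,b$ as independent variables, define the $C_i$ by \eqref{eq:rec}, and work over $R_0=\Z_p[a,b]$. By induction $p^iC_i\in M_2(R_0)$. Let $\phi$ be the Frobenius lift $a\mapsto a^p$, $b\mapsto b^p$. Put $C=\sum C_iZ^i$, in the ring of power series over $M_2(R_0[1/p])$ with the commutation rule $ZM=\phi(M)Z$. Then \eqref{eq:rec} reads
$$C\cdot\bigl(p+(A_0+A_1)Z-Z^2\bigr)=pH,\qquad H=\sum_{i\ge0}p^{p^i-1}C_iZ^i.$$
Since $p^i-1\ge i$, the series $H$ is integral with constant term $1$. Hence
$$pC^{-1}=\bigl(p+(A_0+A_1)Z-Z^2\bigr)H^{-1}=\sum_{i\ge0}V_iZ^i$$
has coefficients $V_i\in M_2(R_0)$, with $V_0=p$. The identity $(pC^{-1})C=p$ says that
$$p\lambda(X)+\sum_{i\ge1}V_i\,\lambda^{\phi^i}(X^{[p^i]})=pX,$$
where a superscript $\phi^i$ denotes the action on coefficients. Evaluate this at $\Phi(X,Y)$ and subtract its values at $X$ and $Y$. We get
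\begin{equation}\label{eq:honda}
p\bigl(\Phi(X,Y)-X-Y\bigr)=\sum_{i\ge1}V_i\bigl(\lambda^{\phi^i}(P_i)-\lambda^{\phi^i}(Q_i)\bigr),
\end{equation}
where $P_i=\Phi(X,Y)^{[p^i]}$ and $Q_i=\Phi^{\phi^i}(X^{[p^i]},Y^{[p^i]})$.

Suppose that $\Phi$ is integral in degrees less than $d$, and work modulo terms of degree greater than $d$. Then $P_i$ and $Q_i$ involve only the terms of $\Phi$ of degree less than $d$. So they are integral and congruent modulo $p$, and therefore $P_i^{[p^l]}\equiv Q_i^{[p^l]}\pmod{p^{l+1}}$ for all $l$. As $p^lC_l$ is integral, the right side of \eqref{eq:honda} is divisible by $p$. Thus $\Phi$ is integral in degree $d$.
\end{proof}

Since $p$ is odd, $\lambda(-X)=-\lambda(X)$. By \eqref{eq:fe}, the integral series
$$\Pi(X)=\Phi(AX,-X^{[p]})$$
satisfies $\lambda(\Pi(X))=A\lambda(X)$. So $\Pi$ is an endomorphism of $\Phi$ with $\Pi^2=[p]$. It is the difference of $AX$ and $X^{[p]}$ for the group law, so its kernel is the scheme
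\begin{equation}\label{eq:kernel}
x^p=ay,\qquad y^p=bx,
\end{equation}
which is finite flat of rank $p^2$. Hence $\Phi$ is $p$-divisible of height $4$. Its Tate module is free of rank $2$ over $\Z_p[\sqrt p]$, with $\sqrt p$ acting as $\Pi$.

\subsection{The niveau 2 case: the lifts}

\begin{prop}\label{prop:rj}
For $0\le j<e(p-1)$ there is a potentially Barsotti--Tate representation $r_j:G_K\to\GL_2(\Z_p[\sqrt p])$ of type $\om^j\oplus1$ in whose reduction $\omega_2^{e+j}$ occurs.
\end{prop}

\begin{proof}
The field $K_1=K(\varpi^{p+1})$ is cyclic of degree $p-1$ over $K$. Apply Proposition \ref{prop:group} with $R=\OO_{K_1}$, $a=\varpi^{(p+1)j}$ and $b=p/a$.

For $g\in G_K$ let $d_g$ be the diagonal matrix with entries $1$ and $g(a)/a\in\mu_{p-1}$. Then $g(A)=d_g^{-1}Ad_g$ and $(d_gX)^{[p]}=d_gX^{[p]}$. By the uniqueness of $\lambda$, applying $g$ to its coefficients gives $d_g^{-1}\lambda(d_gX)$. So $d_g$ is an isomorphism $g^*\Phi\to\Phi$ compatible with $\Pi$. The rule
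$$g*P=d_g\,g(P)$$
therefore defines a $\Z_p[\sqrt p]$-linear action of $G_K$ on the torsion points of $\Phi$, extending the natural action of $G_{K_1}$. Let $r_j$ be the resulting representation on the Tate module.

On the Lie algebra, $\sqrt p$ acts by $A$. So $(\Lie\Phi)[1/p]$ is free of rank one over $K_1\otimes_{\Q_p}\Q_p(\sqrt p)$. By the Hodge--Tate decomposition \cite{Tat}, $r_j$ has weights $\{0,1\}$ at every embedding. It is crystalline over $K_1$, and so is potentially Barsotti--Tate of tame type. If $\omega^j=1$, then $\Phi$ is defined over $\OO_K$ and $d_g=1$, so the type is trivial. Otherwise $I_K$ acts on the Lie algebra of the special fibre through the distinct characters $1$ and $\omega^j$, and the type is $\om^j\oplus1$ by \eqref{eq:lie}.

The reduction of $r_j$ is the $\F_p$-representation on $\ker\Pi$. By \eqref{eq:kernel}, a nonzero point $(x,y)$ of this group satisfies $x^{p^2-1}=pa^{p-1}$, whence
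$$v(x)=e+j,\qquad v(y)=pe-j.$$
Both valuations are at least $e$. Now $\Phi(X,Y)=X+Y$ up to terms of degree at least $p$, and on $\ker\Pi$ those terms have valuation at least $pe>e+j$. So sending $(x,y)$ to the residue of $x/\varpi^{e+j}$ is an injective homomorphism $\ker\Pi\to\F$. It carries the action of $I_K$ to multiplication by $\omega_2^{e+j}$.
\end{proof}

\begin{cor}\label{cor:niveau2}
If $\rbar$ is irreducible and $\sigma_{m,n}\in W^?(\rhobar)$, then $\rbar$ has a potentially Barsotti--Tate lift of type $\tau_{m,n}$ that is not ordinary.
\end{cor}

\begin{proof}
Take $k<pe$ as in Lemma \ref{lem:interval}, and put $j=k-e$. Then $j\equiv n\pmod{p-1}$, so $\om^m\otimes r_j$ has type $\tau_{m,n}$. The character $\omega^m\omega_2^k$ occurs both in its reduction and in $\rbar$. Hence an unramified twist of $\om^m\otimes r_j$ lifts $\rbar$. This lift is irreducible, so it is not ordinary.
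\end{proof}

\section{The main theorems}\label{sec:main}

In this section we impose the Taylor--Wiles hypotheses:
\begin{itemize}
\item[(TW)] $\rhobar|_{G_{F(\zeta_p)}}$ is irreducible, and $[F(\zeta_5):F]=4$ in the case that $p=5$ and $\rhobar$ has projective image $\PGL_2(\F_5)$.
\end{itemize}
An \emph{ordinary modular lift} of $\rhobar$ is a lift that comes from a Hilbert eigenform of parallel weight two and is ordinary at $\p$. The following theorem of Gee rests on Kisin's modularity lifting theorem \cite{Kis09} and the method of Khare and Wintenberger.

\begin{thm}[{\cite[Cor.~3.1.7]{Gee}}]\label{thm:gee}
Assume {\rm(TW)}. Let $r$ be a potentially Barsotti--Tate lift of $\rbar$ of tame type $\tau$. If $r$ is ordinary, assume that $\rhobar$ has an ordinary modular lift. Then there is a $\pi\in\cA(\rhobar)$ such that $r_\pi$ is potentially Barsotti--Tate of type $\tau$, and is ordinary if and only if $r$ is.
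\end{thm}

\begin{rem}
Gee's theorem prescribes the determinant of the lift and a component of the local deformation ring at each bad place. To get the form above, take the determinant and the components away from $p$ from any member of $\cA(\rhobar)$. The new form is then an unramified twist of Steinberg at the places of $\Sigma$, so it transfers to $D$. At $\p$, correct $\det r$ by an unramified twist ($p$ is odd) and take a component through $r$; ordinarity is constant on components. Gee's hypothesis (ord) also asks that the initial form not be special at $\p$. By Hida theory, a form that is special at $\p$ is congruent to an ordinary one that is not.
\end{rem}

Suppose that $\rbar$ is semisimple. Call $\sigma_{m,n}$ \emph{exceptional} if $e\le p-1$,
$$\rbar|_{I_K}\cong\omega^{m+n+e}\oplus\omega^m,$$
and either $n+e\le p-1$ or $n=p-1$. There are at most four exceptional weights. The two theorems below now follow along the lines of \cite[\S7]{GS}.

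\begin{thm}\label{thm:main}
Suppose that $p$ is odd and totally ramified in $F$, that $\rhobar$ is modular and satisfies {\rm(TW)}, and that $\rbar$ is semisimple. Then $W(\rhobar)\subset W^?(\rhobar)$, and every weight in $W^?(\rhobar)$ that is not exceptional lies in $W(\rhobar)$. In particular $W(\rhobar)=W^?(\rhobar)$ if $\rbar$ is irreducible or $e\ge p$.
\end{thm}

\begin{proof}
The inclusion is Proposition \ref{prop:elim}. Suppose that $\sigma_{m,n}\in W^?(\rhobar)$ is not exceptional. By Theorem \ref{thm:gee} and Proposition \ref{prop:cycling}, it is enough to find a potentially Barsotti--Tate lift of $\rbar$ of type $\tau_{m,n}$ that is not ordinary. For irreducible $\rbar$ this is Corollary \ref{cor:niveau2}.

For reducible $\rbar$ we have $\rbar|_{I_K}\cong\omega^{m+n+x}\oplus\omega^{m+e-x}$ with $1\le x\le e$, and Lemma \ref{lem:niveau1} gives the lift if $x<e$. Suppose that $x=e$. If $e\ge p$, we can replace $x$ by $e-(p-1)$. If $e\le p-1$, then $0<p-1-n<e$ because the weight is not exceptional. We can then replace $x$ by $p-1-n$, which only exchanges the two characters.
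\end{proof}

\begin{thm}\label{thm:ordinary}
In the situation of Theorem \ref{thm:main}, suppose also that $\rhobar$ has an ordinary modular lift. Then $W(\rhobar)=W^?(\rhobar)$.
\end{thm}

\begin{proof}
Let $\sigma_{m,n}$ be exceptional. By Lemma \ref{lem:niveau1} and Theorem \ref{thm:gee}, some $r_\pi$ is potentially Barsotti--Tate of type $\tau_{m,n}$. If $n$ is $0$ or $p-1$, we are done by Lemma \ref{lem:types}(1) and (2).

Otherwise $0<n\le p-1-e$, and one of $\sigma_{m,n}$ and $\sigma_{m+n,p-1-n}$ lies in $W(\rhobar)$. If the second did, Proposition \ref{prop:elim} would give
$$\rbar|_{I_K}\cong\omega^{m+x}\oplus\omega^{m+n+e-x}$$
for some $1\le x\le e$. Both $x$ and $n+e-x$ lie in $[1,p-2]$, so $\omega^m$ would not occur in $\rbar$. This contradicts the definition of an exceptional weight.
\end{proof}

\begin{rem}
By the main theorem of \cite{BLGGb}, which we have not used, an ordinary modular lift exists whenever $\rbar$ is reducible and (TW) holds, except possibly when $p=5$ and $\rhobar$ has projective image $\PGL_2(\F_5)$ or $\PSL_2(\F_5)$.
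\end{rem}

\end{document}
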